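\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\sT{{\mathsf T}}
\def\sA{{\mathsf A}}
\def\sS{{\mathsf S}}
\def\sM{{\mathsf M}}
\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\PP{{\mathbb P}}
\def\HH{{\mathbb H}}
\def\VV{{\mathbb V}}
\def\bd{{\mathbf d}}
\def\bH{{\mathbf H}}
\def\CF{{\mathcal F}}
\def\CK{{\mathcal K}}
\def\CL{{\mathcal L}}
\def\CM{{\mathcal M}}
\def\CO{{\mathcal O}}
\def\CV{{\mathcal V}}
\def\tQM{\widetilde{QM}}
\def\hPhi{\widehat{\Phi}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}

\title{Indecomposable Tilting Modules of $U(\mathfrak{gl}_n)$\\ from Relative Quasimaps}
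\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setlength{\parindent}{0em}
\setlength{\parskip}{0.8em}
\maketitle

\begin{abstract}
Shen showed that, at a regular integral weight, one direct summand of the equivariant cohomology of relative quasimaps to the flag variety is a tilting module of $U(\mathfrak{gl}_n)$, and asked for a geometric description of the indecomposable tilting modules. We identify them with the intersection cohomology of explicit compactifications of fixed loci in Laumon spaces. We then decompose the whole cohomology into indecomposable tilting modules, with explicit multiplicities, at every complex weight. A second specialization produces tilting modules in the usual category $\CO$, and we realize every indecomposable one geometrically.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Laumon spaces}
Let $X$ be the variety of full flags in $\CC^n$, $n\ge2$, and let $x_w$, $w\in W=S_n$, be the coordinate flags. The Laumon space $QM_{ns,w}$ parametrizes quasimaps $\PP^1\to X$ that are nonsingular at $\infty$ and take the value $x_w$ there. The torus $\sT=\sA\times\CC^*$ acts on it, where $\sA\subset GL_n$ is the diagonal torus and $\CC^*$ rotates $\PP^1$. Write $H^*_\sT(pt)=\CC[a_1,\dots,a_n,\epsilon]$. We always set $\epsilon=1$; by homogeneity this covers every nonzero value.

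Hecke correspondences give an action of $U=U(\mathfrak{gl}_n)$ on $H^*_\sT(QM_{ns,w})$. Feigin, Finkelberg, Frenkel and Rybnikov \cite{FFFR} proved that each specialization $a=\lambda\in\CC^n$ of this module is a dual Verma module.

\subsection{Relative quasimaps}
The stack $QM_{rel,w}$ of relative quasimaps \cite{CKM} compactifies $QM_{ns,w}$. Shen \cite{Sh} extended the action of $U$ to
\[
\bH_w=H^*_\sT(QM_{rel,w})/(\epsilon-1).
\]
The specialization $\bH_w/(a-\lambda)$ is the cohomology of a fixed locus. For $\lambda$ regular and integral, Shen studied the summand $H_{\lambda,w}$ given by the fixed components that meet $QM_{ns,w}$. The main result of \cite{Sh} says that this summand is tilting, meaning that it has both a Verma and a dual Verma filtration, and computes its multiplicities. It lies in Soergel's category $\CO'$ \cite{So1}, in which the center acts by scalars but the Cartan subalgebra need not act semisimply. A geometric characterization of the indecomposable tilting modules is left as an open question in \cite[\S1.4]{Sh}.

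\subsection{}
The goal of this paper is to answer that question, and to treat the whole module at all weights.

Fix any $\lambda\in\CC^n$. Grade $\CC[z]^n$ by $\deg z^de_j=\lambda_j-d$, and let $Y$ be the space of flags of graded submodules $V_1\subset\dots\subset V_n=\CC[z]^n$, with $V_i$ of rank $i$. It is a disjoint union of smooth projective varieties. Setting $z=1$ maps $Y$ to the variety $X_\lambda$ of flags fixed by $\exp(2\pi i\lambda)$. Let $\overline Y_y$, $y\in W$, be the preimages of the Schubert varieties $\overline X_y\subset X_\lambda$. When $\lambda$ is \emph{regular}, i.e.\ has distinct entries, $\overline Y_y$ compactifies the fixed locus in $QM_{ns,y}$. There are three results.

First (Theorem \ref{thm:indec}), for every $\lambda$ the intersection cohomology
\[
T_\lambda(y)=IH^*(\overline Y_y)
\]
is an indecomposable tilting module in $\CO'$, and
\[
\Hom_U(T_\lambda(y),T_\lambda(y'))=\Ext^\bullet(IC(\overline X_y),IC(\overline X_{y'})).
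\]
For regular $\lambda$ there are no other indecomposable tilting modules with this central character. The space whose cohomology is $H_{\lambda,w}$ is an orbifold resolution of $\overline Y_w$.

Second (Theorem \ref{thm:whole}), for every $\lambda$, including singular and non-integral ones, all of $\bH_w/(a-\lambda)$ is a direct sum of modules $T_\lambda(y)$. The multiplicities are given by Kazhdan--Lusztig polynomials and the coefficients of the single series
\begin{equation}\label{eq:series}
\sum_{v\in W}\sum_\beta b_v(\beta)\,\zeta^\beta v
=\Big(1-\sum_{\alpha>0}\frac{\zeta^\alpha}{1-\zeta^\alpha}(1+s_\alpha)\Big)^{-1}.
\end{equation}
Here $\alpha$ runs over the positive roots, $s_\alpha$ is the reflection, and the formal monomials $\zeta^\beta$ commute with $W$. We put $b_v(\beta)=0$ unless $\beta$ is a nonnegative integral combination of positive roots.

Third (Theorem \ref{thm:O}), specializing the Cartan generators instead of the equivariant parameters turns $\bH_w$ into a direct sum of tilting modules of the usual category $\CO$. Every indecomposable tilting module of $\CO$ is the equivariant intersection cohomology of a torus bundle over some $\overline Y_y$.

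\subsection{}
Several ingredients come from earlier work. The description of fixed based quasimaps by Schubert varieties for the centralizer of $\exp(2\pi i\lambda)$ is due to Braverman, Finkelberg and Nakajima \cite{BFN}; see also \cite{Na}. Flags of graded modules and their Hecke operators underlie the study of Gelfand--Tsetlin modules in \cite{KTWWY,We}, and Section \ref{subsec:actionIH} adapts that technique. Modules carried by based quasimaps to more general targets are studied in \cite{HKW,BT,VV}. Conjectures linking quasimaps to tilting modules, in a different setting, go back to \cite{FFKM}. Orbifold resolutions of Schubert varieties by chains of curves were constructed by Knutson \cite{Kn}, and the cohomology of such spaces of chains is computed in \cite{GGZZ}.

The characters of the tilting modules in $\CO$ are known \cite{So3}, and an abstract correspondence between tilting modules and $IC$ sheaves follows from Koszul and Ringel duality \cite{So2,BGS,So3}. What is new in our first and third results is the construction of the modules themselves as cohomology groups. Our proof of indecomposability is modeled on Soergel's use of the functor $\VV$ in \cite{So2}. We do not treat $K$-theory or groups other than $GL_n$.

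\subsection{Outline of the paper}
In Section \ref{sec:fixed} we write the fixed locus in $QM_{rel,w}$ as a fiber product over $X_\lambda$ and derive \eqref{eq:series}. Section \ref{sec:action} constructs the action of $U$ on intersection cohomology. Section \ref{sec:structure} studies the modules $T_\lambda(y)$. The two specializations of $\bH_w$ are determined in Section \ref{sec:spec}.

\section{Fixed Loci in the Moduli Space of Quasimaps}\label{sec:fixed}

\subsection{Definitions and conventions}
Cohomology has complex coefficients. For a space with infinitely many components it means the direct sum over the components. The $i$-th subspace of a flag $x$ is written $x^i$, and $x_u^i=\langle e_{u(1)},\dots,e_{u(i)}\rangle$. For $\nu\in\CC^n$ put $\nu^u=(\nu_{u(1)},\dots,\nu_{u(n)})$. As in \cite{Sh} we use lowest weights, with simple roots $\alpha_i=\varepsilon_{i+1}-\varepsilon_i$ and $\rho=(-1,\dots,-n)$.

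A point of $QM_{rel,w}$ consists of a chain $C$ of rational curves and a flag of locally free subsheaves $\CV_1\subset\dots\subset\CV_n=\CO_C^{n}$, with $\CV_i$ of rank $i$. A map $\varphi:C\to\PP^1$ identifies the first component with $\PP^1$ and contracts the others, the \emph{bubbles}, to $\infty$. The last component has a marked point over $\infty$. The $\CV_i$ are subbundles near the nodes and the marked point, and the flag at the marked point is $x_w$. The degree is $\bd=-\sum_{i<n}\deg(\CV_i)\alpha_i$, and each bubble must have nonzero degree. The Laumon space is the open locus without bubbles.

In each degree $QM_{rel,w}$ is a proper \cite{CKM} and smooth \cite[Proposition 2.1]{Sh} Deligne--Mumford stack. Fixed loci of subtori are taken with their reduced structure. They are smooth, since after a finite cover of the torus there are equivariant affine \'etale charts \cite{AHR}.

Let $z$ be the coordinate on $\PP^1$. We normalize the action so that $z^de_j$ has weight $a_j-d\epsilon$. The set $\Pi_u=QM_{ns,u}^\sT$ consists of the flags
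\[
\CV_i=\bigoplus_{j\le i}\CO(-d_{ij}\cdot0)\,e_{u(j)},\qquad d_{jj}\ge d_{j+1,j}\ge\dots\ge d_{nj}=0 .
\]
We write its elements as $\tau=(d_{ij})$. Let $\tQM{}^\beta_{u,w}$ be the stack of chains of bubbles of degree $\beta$ from $x_u$ to $x_w$, and let $\tQM_{u,w}$ be the union over $\beta$. The empty chain is allowed when $u=w$. Then \cite[\S2.4]{Sh}
\begin{equation}\label{eq:Tfixed}
QM_{rel,w}^\sT=\coprod_{u\in W}\Pi_u\times\tQM{}_{u,w}^{\sA}.
\end{equation}

\textbf{Groups attached to a weight.}
Fix $\lambda\in\CC^n$. Let $\sS\subset\sT$ be the smallest subtorus whose Lie algebra contains $(\lambda,1)$. Let $G_\lambda,P,L,N$ be the connected subgroups of $GL_n$ whose Lie algebras are spanned by the matrix units $e_{ij}$ with $\lambda_i-\lambda_j$ in
\[
\ZZ,\qquad \ZZ_{\ge0},\qquad\{0\},\qquad\ZZ_{<0}
\]
respectively. Each component of $X_\lambda$ is a copy of the flag variety of $G_\lambda$.

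Choose a Borel subgroup $B_L\subset L$ containing $\sA$. Then $B=B_LN$ is a Borel subgroup of $G_\lambda$. \emph{When discussing $QM_{rel,w}$ we take $B_L$ to be the stabilizer of $x_w$ in $L$.} For regular $\lambda$ we have $L=\sA$, so there is no choice. The Schubert cells of $X_\lambda$ are $X_u=Bx_u$, $u\in W$. Put
\[
IC_y=IC(\overline X_y),\qquad p_{u,y}=\dim H^*\big((IC_y)_{x_u}\big).
\]
The stalks and costalks of $IC_y$ lie in degrees of one parity, and the nonzero $p_{u,y}$ are values at $1$ of Kazhdan--Lusztig polynomials of $G_\lambda$ \cite{KL}. The matrix $(p_{u,y})$ is unitriangular.

Finally, choose $\mu\in\ZZ_{\ge0}^n$ such that $\mu_i-\mu_j=\lambda_i-\lambda_j$ whenever the right side is an integer.

\subsection{Flags of graded modules}
Let $Y$ be as in the introduction. Setting $z=1$ identifies the degree $c$ part of $\CC[z]^n$ with $\langle e_j:\lambda_j-c\in\ZZ_{\ge0}\rangle$. So a point $V\in Y$ is a family of subspaces $V_{i,c}\subset\CC^n$, $c\in\CC$, with
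\[
V_{i,c+1}\subset V_{i,c}\subset V_{i+1,c},\qquad
V_{n,c}=\langle e_j:\lambda_j-c\in\ZZ_{\ge0}\rangle,\qquad
\dim\sum_cV_{i,c}=i .
\]
Put $\CF_{i,c}=V_{i,c}/V_{i,c+1}$ and $\CF_i=V_i/zV_i=\bigoplus_c\CF_{i,c}$. Let $\gamma_i$ be the multiset in which $c$ occurs $\dim\CF_{i,c}$ times. We write $Y^\gamma$ for the locus with a given $\gamma=(\gamma_1,\dots,\gamma_n)$, when it is nonempty. Choosing the $V_{i,c}$ in order of decreasing $i$, and then of decreasing $c$ in each class modulo $\ZZ$, exhibits $Y^\gamma$ as a tower of Grassmannian bundles. Thus $Y^\gamma$ is smooth, projective and connected.

The group $P$ preserves each $V_{n,c}$, so it acts on $Y$. The map
\[
ev:Y\to X_\lambda,\qquad ev(V)^i=\sum_cV_{i,c},
\]
is $P$-equivariant. Over $\CC^*$, the flag $V$ is the honest map $z\mapsto z^\mu ev(V)$. We have $Y^\sA=\coprod_u\Pi_u$, with $\Pi_u$ lying over $x_u$.

The map $ev$ has an $\sA$-equivariant section
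\[
\sigma:X_\lambda\to Y,\qquad \sigma(x)_i=z^\mu(x^i\otimes\CC[z])\quad(i<n).
\]
Its image consists of the $V$ for which $V_1,\dots,V_{n-1}$ are generated in the degrees $\lambda_j-\mu_j$; there is only one such degree in each relevant class modulo $\ZZ$. Hence $\sigma$ identifies $X_\lambda$ with a union of components $Y^\gamma$.

Put $Y_u=ev^{-1}(X_u)$ and $\overline Y_u=ev^{-1}(\overline X_u)$.

\begin{lemma}\label{lem:trans}
The subset $Y_y$ is dense in $\overline Y_y$. On each $Y^\gamma$, the complex $ev^*IC_y$ is a shift of the intersection complex of $\overline Y_y\cap Y^\gamma$. Its $!$-restriction to $Y_u$ is the pullback of the $!$-restriction of $IC_y$ to $X_u$.
\end{lemma}

\begin{proof}
The map $m:B\times Y\to X_\lambda$, $(g,V)\mapsto g\cdot ev(V)$, is smooth, because $ev$ is $P$-equivariant and $\operatorname{Lie}B+\operatorname{Lie}P=\operatorname{Lie}G_\lambda$. Moreover $m^{-1}(X_u)=B\times Y_u$ and $m^*IC_y\simeq\CC_B\boxtimes ev^*IC_y$. The assertions follow from openness of $m$ and smooth base change.
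\end{proof}

\begin{lemma}\label{lem:cell}
Restriction to $\mathbb A^1$ identifies $QM_{ns,u}^\sS$ with $ev^{-1}(Nx_u)$. There is an $\sA$-equivariant isomorphism $Y_u\simeq N_u\times QM_{ns,u}^\sS$, where $N_u$ is a representation of $\sA$ with no zero weight. If $\lambda$ is regular, then $N_u=0$.
\end{lemma}

\begin{proof}
A submodule of $\CC[z]^n$ is $\sS$-invariant exactly when it is graded. A point $V\in Y$ extends uniquely to a quasimap nonsingular at $\infty$. The value there is $\lim_{z\to\infty}z^\mu ev(V)$, which equals $x_u$ exactly when $ev(V)\in Nx_u$. This proves the first assertion.

The limit map $X_u\to B_Lx_u$ is $B_L$-equivariant with fiber $Nx_u$. Let $N_u\subset B_L$ be the $\sA$-stable unipotent subgroup acting simply transitively on $B_Lx_u$. Since $N_u\subset P$ acts on $Y$, the action map $N_u\times ev^{-1}(Nx_u)\to Y_u$ is an isomorphism.
\end{proof}

\subsection{The fixed locus as a fiber product}
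Let $\CM=QM_{rel,w}^\sS$. Restriction to $\mathbb A^1$ gives a map $res:\CM\to Y$. Define
\[
Z=res^{-1}(\sigma(X_\lambda)),\qquad \pi=ev\circ res:Z\to X_\lambda .
\]
Since $Z$ is open and closed in $\CM$, its components are smooth and proper.

\begin{proposition}\label{prop:product}
There is an $\sA$-equivariant isomorphism $\CM\simeq Y\times_{X_\lambda}Z$. The action of $\sA$ on $Z$ extends to an action of $B$ for which $\pi$ is equivariant.
\end{proposition}

\begin{proof}
Cover $C$ by $\mathbb A^1$ and $C\setminus\{0\}$. If a fixed quasimap restricts to $V$ on the first chart, it equals $z^\mu ev(V)$ on the overlap. So we may keep the curve and the flag on $C\setminus\{0\}$, and replace $V$ by any $V'\in Y$ with $ev(V')=ev(V)$.

This operation works in families and affects neither stability nor automorphisms. The result is again fixed. Indeed, an automorphism of $C$ that compensates for an element of $\sS$ is the prescribed rotation on $\mathbb A^1$, and $V'$ is $\sS$-invariant. Taking $V'=\sigma(ev(V))$ gives a map $\CM\to Z$. Together with $res$ it gives $\CM\to Y\times_{X_\lambda}Z$, and the opposite replacement is an inverse.

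For $g\in B$, the matrix $g(z)=z^\mu gz^{-\mu}$ has entries $g_{ij}z^{\lambda_i-\lambda_j}$. It lies in $GL_n(\CC[z^{-1}])$ and commutes with $\sS$. Its value at $\infty$ is the $B_L$-component of $g$, which fixes $x_w$. Given a point of $Z$ over $x$, apply $\varphi^*g(z)$ to the flag on $C\setminus\{0\}$. On the overlap the new flag is $z^\mu gx$, so it can be glued to $\sigma(gx)$. This defines the action.
\end{proof}

\subsection{Counting bubbles}

\begin{proposition}\label{prop:count}
We have $\dim H^*\big((\tQM{}^\beta_{u,w})^\sA\big)=b_{u^{-1}w}(\beta)$.
\end{proposition}

\begin{proof}
Consider one $\sA$-fixed bubble starting at $x_v$. Saturating the $\CV_i$ gives a map to $X$ whose image is an invariant curve or the point $x_v$.

Suppose the image is a curve. It joins $x_v$ to $x_{vs_\alpha}$ for a positive root $\alpha$, and has degree $\alpha$. The action of $\sA$ is compensated by infinitely many rescalings of the bubble. So there are no singular points, and the map is a cover ramified only at the two ends. We get one point in each degree $k\alpha$, $k\ge1$.

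Suppose the image is a point. The singular set is then a nonempty finite subset of $\CC^*$, and only finitely many rescalings preserve it. As $\sA$ is connected, it must preserve the subsheaves themselves. Thus $\CV_i=\bigoplus_{j\le i}\CO(-D_{ij})e_{v(j)}$ with $D_{nj}=0$. The differences $D_{ij}-D_{i+1,j}$ are arbitrary effective divisors on $\CC^*$. Denote their degrees by $m_\alpha$, where $\alpha=\alpha_j+\dots+\alpha_i$. The bubble has degree $\sum m_\alpha\alpha$, and such bubbles form the space
\[
\Big(\prod_{\alpha>0}\operatorname{Sym}^{m_\alpha}\CC^*\Big)\Big/\CC^* .
\]
Here $\CC^*$ acts with finite stabilizers, and $\operatorname{Sym}^m\CC^*\simeq\mathbb A^{m-1}\times\CC^*$ for $m\ge1$. If $r\ge1$ of the $m_\alpha$ are nonzero, the Hodge--Deligne polynomial of this space is $q^{\sum m_\alpha-r}(q-1)^{r-1}$, where $q$ is the class of $\mathbb A^1$. At $q=1$ it equals $1$ if $r=1$, and $0$ otherwise.

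Therefore the Euler characteristics of the spaces of single fixed bubbles, weighted by degree and by the relative position of the two ends, have generating function
\[
\sum_{\alpha>0}\frac{\zeta^\alpha}{1-\zeta^\alpha}(1+s_\alpha).
\]
The space $(\tQM{}^\beta_{u,w})^\sA$ is stratified by products of spaces of single bubbles. So its Hodge--Deligne polynomial is a polynomial in $q$, and its Euler characteristic is $b_{u^{-1}w}(\beta)$. It is smooth and proper by \eqref{eq:Tfixed}. By purity it has no odd cohomology, and the result follows.
\end{proof}

\section{Action of $U(\mathfrak{gl}_n)$}\label{sec:action}

\subsection{Action on the cohomology of quasimaps}
Let $R=\CC[a_1,\dots,a_n]$, with fraction field $Q$. Let $\sM_u$ be the space of finitely supported functions $\Pi_u\to Q$. At $\tau\in\Pi_u$, the fiber of $\CV_i$ at $0$ has weights $l_{ij}=a_{u(j)}-d_{ij}$, $j\le i$. The generators $H_i=e_{ii}$, $F_i=e_{i,i+1}$ and $E_i=e_{i+1,i}$ of $U$ act on $\sM_u$ by
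\begin{equation}\label{eq:GT}
\begin{split}
(H_if)(\tau)&=\Big(\sum_jl_{ij}-\sum_jl_{i-1,j}+i\Big)f(\tau),\\
(F_if)(\tau)&=\sum_{j\le i}\frac{\prod_{k\le i-1}(l_{ij}-l_{i-1,k})}{\prod_{k\le i,\,k\ne j}(l_{ij}-l_{ik})}\,f(\tau+\delta_{ij}),\\
(E_if)(\tau)&=-\sum_{j\le i}\frac{\prod_{k\le i+1}(l_{i+1,k}-l_{ij})}{\prod_{k\le i,\,k\ne j}(l_{ik}-l_{ij})}\,f(\tau-\delta_{ij}).
\end{split}
\end{equation}
Here $\tau\pm\delta_{ij}$ changes $d_{ij}$ by $\pm1$. If the result is not in $\Pi_u$, its coefficient vanishes. These are the Hecke operators of \cite[Theorem 2.7, Proposition 2.9]{FFFR}, written in terms of restrictions to fixed points, with all $H_i$ shifted by $1$ as in \cite{Sh}. We use three known facts.

\begin{enumerate}[label=(\Alph*)]
\item\label{factA} \cite[Theorem 3.5]{FFFR} Restriction to $\Pi_u$ identifies $H^*_\sT(QM_{ns,u})/(\epsilon-1)$ with the dual Verma module $\nabla_u\subset\sM_u$ over $R$ of lowest weight $a^u-\rho$. The Poincar\'e pairing is the Shapovalov form up to signs. Hence cohomology with compact support is identified with the Verma module $\Delta_u\subset\sM_u$ over $R$. Both are free over $R$ and come from even cohomological degrees.

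\item\label{factB} \cite[Theorem 2.11]{FFFR} Identify the center of $U(\mathfrak{gl}_k)\subset U$ with symmetric polynomials in $k$ variables by the suitably normalized Harish-Chandra isomorphism. A central element then multiplies $f(\tau)$ by its value at $(l_{k1},\dots,l_{kk})$. These centers, for $1\le k\le n$, generate the Gelfand--Tsetlin subalgebra $\Gamma$.

\item\label{factC} \cite[Theorem 3.1 and its proof]{Sh} Restriction to \eqref{eq:Tfixed} is a $U$-linear map
\[
\bH_w\to\bigoplus_u\sM_u\otimes_\CC H^*(\tQM{}_{u,w}^\sA),
\]
where $U$ acts on the factors $\sM_u$.
\end{enumerate}

We write $\Delta(\nu)$ and $\nabla(\nu)$ for the Verma and dual Verma modules of lowest weight $\nu-\rho$. At $a=\lambda$, the modules $\Delta_u$ and $\nabla_u$ specialize to $\Delta(\lambda^u)$ and $\nabla(\lambda^u)$. Their common central character is denoted by $\chi_\lambda$.

Let $R_\lambda$ be the local ring of $R$ at $\lambda$. Identify $H_\sA^*(pt)=\CC[t_1,\dots,t_n]$ with $R$ by $t_j=a_j-\lambda_j$, and put
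\[
\HH(-)=H^*_\sA(-)\otimes_RR_\lambda .
\]
The version with compact support is $\HH_c$.

\begin{lemma}\label{lem:loc}
For $M=QM_{ns,u}$ or $QM_{rel,w}$ there is an isomorphism
\[
H^*_\sT(M)/(\epsilon-1)\otimes_RR_\lambda\simeq\HH(M^\sS),
\]
compatible with restriction to $M^\sT=(M^\sS)^\sA$. The same holds with compact support.
\end{lemma}

\begin{proof}
We may work with coarse spaces. The Lie algebra of the stabilizer of a point outside $M^\sS$ does not contain $(\lambda,1)$. By the localization theorem \cite[Theorem 6.2]{GKM}, we may therefore replace $M$ by $M^\sS$ on the left. Both $\sT$ and $\sA$ surject onto $\sT/\sS$, so both sides are obtained from $H^*_{\sT/\sS}(M^\sS)$ by extension of scalars. The two extensions agree, because $(\lambda+t,1)$ and $(t,0)$ have the same image in $\operatorname{Lie}(\sT/\sS)$.
\end{proof}

\subsection{Action on intersection cohomology}\label{subsec:actionIH}
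Let $\CK\in D^b_\sA(X_\lambda)$ be a finite direct sum of shifts of the $IC_y$. Define
\[
\hPhi(\CK)=\HH(Y,ev^*\CK),\qquad \Phi(\CK)=H^*(Y,ev^*\CK),\qquad T_\lambda(y)=\Phi(IC_y).
\]
By Lemma \ref{lem:trans}, $T_\lambda(y)=IH^*(\overline Y_y)$. Intersection cohomology of a projective variety is equivariantly formal \cite[Theorem 14.1]{GKM}. So $\hPhi(\CK)$ is free over $R_\lambda$, we have $\Phi(\CK)=\hPhi(\CK)/(t)$, and restriction to $Y^\sA$ is an embedding
\begin{equation}\label{eq:embed}
\hPhi(\CK)\hookrightarrow\bigoplus_u\sM_u\otimes_RH^*_\sA(\CK_{x_u}).
\end{equation}
Let $U$ act on the right side through the factors $\sM_u$.

Let $\eta_i$ be the equivariant first Chern class of the line bundle $x^i/x^{i-1}$ on $X_\lambda$, or of its pullback to $Y$. It acts on the $u$-th summand in \eqref{eq:embed} by $t_{u(i)}$, so it commutes with $U$.

\begin{proposition}\label{prop:action}
The image of \eqref{eq:embed} is stable under $U$. The resulting actions on $\hPhi(\CK)$ and $\Phi(\CK)$ have the following properties.
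\begin{enumerate}[label=(\arabic*)]
\item On the summand coming from $Y^\gamma$, the operator $H_i-\eta_i$ is a constant.
\item The summands of $\Phi(\CK)$ coming from the $Y^\gamma$ are its generalized $\Gamma$-eigenspaces, the eigenvalue being evaluation at $\gamma$. The center of $U$ acts on $\Phi(\CK)$ by $\chi_\lambda$.
\item Every class in the non-equivariant group $\Ext^\bullet(\CK,\CK')$ induces a $U$-linear map $\Phi(\CK)\to\Phi(\CK')$.
\end{enumerate}
\end{proposition}

\begin{proof}
Define the \emph{shifted roots} of $\CF_{k,c}$ by adding $c$ to its $\sA$-equivariant Chern roots. At a fixed point, the shifted roots of $\CF_k$ are $l_{k1},\dots,l_{kk}$. By \eqref{eq:GT} and \ref{factB}, the $H_i$ and the elements of $\Gamma$ act by symmetric polynomials in the shifted roots. So they preserve $\hPhi(\CK)$. Statement (1) is seen at the fixed points. For (2), note that classes of positive degree are nilpotent in $H^*(Y^\gamma)$, and that the shifted roots of $\CF_n$ are $a_1,\dots,a_n$.

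We turn to $F_i$. Fix $\gamma$ and an entry $c$ of $\gamma_i$. Let $r:\PP\to Y^\gamma$ be the bundle of rank one quotients $\CF_{i,c}\to\CL$. Let $\iota:D\hookrightarrow\PP$ be the zero locus of the composite $\CF_{i-1,c}\to\CL$. Replacing $V_{i,c}$ by the kernel of $V_{i,c}\to\CL$ defines a map $h:D\to Y$ with $ev\circ h=ev\circ r\circ\iota$. The Euler class of $\Hom(\CF_{i-1,c},\CL)$, localized on $D$, gives a map
\[
\iota_!:\HH(D,\iota^*\mathcal G)\to\HH(\PP,\mathcal G)
\]
for any equivariant complex $\mathcal G$ on $\PP$. We take $\mathcal G=r^*ev^*\CK$. Put
\[
\ell=c+c_1(\CL),\qquad \theta=\frac{\prod_{l}(\ell-l)}{\prod_{l'}(\ell-l')},
\]
where $l$ and $l'$ run over the shifted roots of $\bigoplus_{c'\ne c}\CF_{i-1,c'}$ and of $\bigoplus_{c'\neq c}\CF_{i,c'}$ respectively. The denominator has nonzero constant term, so it is invertible in the local ring $\HH(\PP)$. For $f\in\hPhi(\CK)$, summing over the distinct entries $c$ gives a class
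\[
\sum_c r_*(\theta\cdot\iota_!h^*f)\in\HH(Y^\gamma,ev^*\CK).
\]

Compute its value at a fixed point $\tau$ by localization on the projective spaces $r^{-1}(\tau)$. Their fixed points correspond to the indices $j\le i$, and $h$ sends the $j$-th one to $\tau+\delta_{ij}$ when it lies in $D$. In the $j$-th coefficient of $F_i$ in \eqref{eq:GT}, the factors that vanish at $a=\lambda$ are supplied by the Euler class in the numerator and by the tangent weights of $r^{-1}(\tau)$ in the denominator. The other factors are supplied by $\theta$. So the value is $(F_if)(\tau)$, and $F_i$ preserves $\hPhi(\CK)$.

For $E_i$, take the bundle of lines $\CL\subset\CF_{i,c}$ and the zero locus of $\CL\to\CF_{i+1,c}$. The map $h$ now enlarges $V_{i,c+1}$ to the preimage of $\CL$ in $V_{i,c}$. Take $\theta=-\prod(l-\ell)/\prod(l'-\ell)$, with $l$ running over the shifted roots of $\bigoplus_{c'\ne c}\CF_{i+1,c'}$ and $l'$ as before. The same computation gives the last line of \eqref{eq:GT}.

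A class in $\Ext^\bullet_\sA(\CK,\CK')$ acts only on the second tensor factors in \eqref{eq:embed}, so it is $U$-linear. By the parity of stalks and costalks, $\Ext^\bullet(IC_y,IC_{y'})$ lies in degrees of one parity. Hence the spectral sequence computing the equivariant Ext groups degenerates, and every non-equivariant class lifts to an equivariant one. This proves (3).
\end{proof}

\section{Structure of $T_\lambda(y)$}\label{sec:structure}

Let $\CO'_\lambda$ be the category of finitely generated $U$-modules on which the algebra generated by the $H_i$ and $F_i$ acts locally finitely, and on which the center acts by $\chi_\lambda$. Weights of such modules are understood as generalized weights.

\subsection{Filtrations}

\begin{proposition}\label{prop:filt}
The module $\hPhi(IC_y)$ has a filtration whose subquotients are $(\nabla_u\otimes_RR_\lambda)^{\oplus p_{u,y}}$, $u\in W$, and one whose subquotients are $(\Delta_u\otimes_RR_\lambda)^{\oplus p_{u,y}}$, $u\in W$.
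\end{proposition}

\begin{proof}
By \ref{factA} and Lemmas \ref{lem:cell} and \ref{lem:loc}, the modules $\HH(Y_u)$ and $\HH_c(Y_u)$ are free and even. Their images in $\sM_u$ are $\nabla_u\otimes R_\lambda$ and $e(N_u)\cdot\Delta_u\otimes R_\lambda$, where $e(N_u)\in R$ is the nonzero product of the weights of $N_u$.

Number the cells so that each union $X_{u_1}\cup\dots\cup X_{u_k}$ is closed. Let $Y_{\le k}$ be its preimage and $Y_{>k}$ the complement. Let $j_u$ be the inclusion of $X_u$ and put $\CK=IC_y$. By parity, $j_u^!\CK$ and $j_u^*\CK$ are, equivariantly, direct sums of $p_{u,y}$ shifted constant sheaves, and all the shifts have the same parity.

Filter $\hPhi(\CK)$ by cohomology with supports in $Y_{\le k}$. By Lemma \ref{lem:trans}, the contribution of $Y_u$ is
\begin{equation}\label{eq:piece}
\HH(Y_u)\otimes_RH^*_\sA(X_u,j_u^!\CK).
\end{equation}
These contributions are free and have the same parity. So all the long exact sequences break into short ones, and $\HH(Y_{>k},ev^*\CK)$ is free. Consequently the $k$-th step of the filtration consists of the classes that vanish at all fixed points of $Y_{>k}$. By \eqref{eq:embed} it is a $U$-submodule.

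The subquotient \eqref{eq:piece} embeds in $\sM_u\otimes_RH^*_\sA(\CK_{x_u})$ by the tensor product of the two restriction maps. It is therefore isomorphic to $(\nabla_u\otimes R_\lambda)^{\oplus p_{u,y}}$ as a $U$-module.

For the second filtration use $\HH_c(Y_{>k},ev^*\CK)$. By the same argument it is the submodule of classes vanishing at the fixed points of $Y_{\le k}$. The subquotients are $\HH_c(Y_u)\otimes_RH^*_\sA(\CK_{x_u})$, as required.
\end{proof}

\subsection{Homomorphisms}
For a $\Gamma$-locally finite module $M$, let $\VV M$ be the sum of its generalized $\gamma$-eigenspaces over the $\gamma$ with $Y^\gamma\subset\sigma(X_\lambda)$. This is an exact functor. Proposition \ref{prop:action} gives
\begin{equation}\label{eq:V}
\VV\Phi(\CK)=H^*(X_\lambda,\CK).
\end{equation}

\begin{lemma}\label{lem:faithful}
If $M$ and $M'$ have finite filtrations by modules $\Delta(\lambda^u)$, then $\VV$ is injective on $\Hom_U(M,M')$.
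\end{lemma}

\begin{proof}
By \ref{factB}, the $\Gamma$-eigenvalues of $\Delta(\lambda^u)$ are the $\gamma$ for which $Y^\gamma$ meets $\Pi_u$. Since $\sigma(x_u)\in\Pi_u$, we have $\VV\Delta(\lambda^u)\ne0$ for all $u$.

Let $f:M\to M'$ be nonzero. Its image contains a common eigenvector of the $H_i$ that is killed by all $F_i$. The module $M'$ is free over the domain generated by the $E_i$, so this vector generates a Verma module. Its central character is $\chi_\lambda$, so it is some $\Delta(\lambda^u)$. By exactness, $\operatorname{im}(\VV f)=\VV(\operatorname{im}f)\ne0$.
\end{proof}

We also need the theorem of Soergel \cite{So2} and Ginzburg \cite{Gi}. For Schubert varieties $\Sigma,\Sigma'$ in a full or partial flag variety $\mathcal B$, taking cohomology gives an isomorphism
\begin{equation}\label{eq:SG}
\Ext^\bullet(IC(\Sigma),IC(\Sigma'))\xrightarrow{\ \sim\ }\Hom_{H^*(\mathcal B)}(IH^*(\Sigma),IH^*(\Sigma')).
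\end{equation}

\begin{theorem}\label{thm:indec}
Let $\lambda\in\CC^n$ be arbitrary.
\begin{enumerate}[label=(\arabic*)]
\item $T_\lambda(y)=IH^*(\overline Y_y)$ is a tilting module in $\CO'_\lambda$ with lowest weight $\lambda^y-\rho$. It has a filtration with subquotients $\Delta(\lambda^u)^{\oplus p_{u,y}}$, $u\in W$.
\item $\Phi$ induces an isomorphism $\Ext^\bullet(IC_y,IC_{y'})\simeq\Hom_U(T_\lambda(y),T_\lambda(y'))$.
\item The $n!$ modules $T_\lambda(y)$ are indecomposable and pairwise non-isomorphic.
\item If $\lambda$ is regular, every indecomposable tilting module in $\CO'_\lambda$ is isomorphic to one of them.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The subquotients in Proposition \ref{prop:filt} are free over $R_\lambda$, so both filtrations specialize at $t=0$. If $Y^\gamma$ meets $\overline Y_y$, it meets $Y_y$ by Lemma \ref{lem:trans}. Hence every weight of $T_\lambda(y)$ is a weight of $H^*(Y_y)=\nabla(\lambda^y)$. The weight $\lambda^y-\rho$ occurs because $p_{y,y}=1$.

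(2) A $U$-linear map commutes with $\Gamma$, so it preserves the decomposition by $\gamma$. It commutes with the $H_i$, and hence with the $\eta_i$ by Proposition \ref{prop:action}(1). The $\eta_i$ generate the cohomology of each component of $X_\lambda$. By \eqref{eq:V} we obtain maps
\begin{align*}
\Ext^\bullet(IC_y,IC_{y'})&\xrightarrow{\ \Phi\ }\Hom_U(T_\lambda(y),T_\lambda(y'))\\
&\xrightarrow{\ \VV\ }\Hom_{H^*(X_\lambda)}(IH^*(\overline X_y),IH^*(\overline X_{y'})).
\end{align*}
The composite is bijective by \eqref{eq:SG}, and the second map is injective by Lemma \ref{lem:faithful}. So both are bijective.

(3) By (2), $\End_U(\bigoplus_yT_\lambda(y))$ is a finite-dimensional nonnegatively graded algebra. Its degree zero part is spanned by the $n!$ projectors. Its quotient by the radical is thus $\CC^{W}$, which gives (3).

(4) Let $M\in\CO'_\lambda$. On vectors killed by all $F_i$, every symmetric polynomial in $H_1-1,\dots,H_n-n$ acts by its value at $\lambda$. These equations define a reduced scheme when $\lambda$ is regular. So the $H_i$ act semisimply on such vectors, and any vector of minimal weight in $M$ generates a quotient of a Verma module.

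The standard argument \cite[\S\S3.1, 3.3, 11.2]{Hu} now applies. In $\CO'_\lambda$ we have $\Ext^1(\Delta(\nu),M)=0$ if $M$ has no weight lower than $\nu-\rho$. Together with duality, this gives $\Ext^1(\Delta(\lambda^u),\nabla(\lambda^v))=0$ for all $u,v$.

Let $M$ be indecomposable and tilting, and let $\lambda^y-\rho$ be a minimal weight of $M$. By the first vanishing statement, the Verma filtrations of $M$ and $T_\lambda(y)$ can both be arranged to start with $\Delta(\lambda^y)$. By the second, the identity of $\Delta(\lambda^y)$ extends to maps in both directions between $M$ and $T_\lambda(y)$. Neither composite is nilpotent, so both are invertible by Fitting's lemma.
\end{proof}

\begin{remark}
Regularity cannot be dropped in (4). Take $\lambda=0$ and $\overline X_y=X$. Then $\Delta(0)=\nabla(0)$ is simple, so every quotient of $T_0(y)$ is tilting. For a proper ideal $I\subset H^*(X)$ we have $\VV(T_0(y)/IT_0(y))=H^*(X)/I$. By Lemma \ref{lem:faithful} these quotients are indecomposable. They are pairwise non-isomorphic, and for $n\ge3$ there are infinitely many. Nevertheless, by the next theorem only the $T_\lambda(y)$ occur as summands of $\bH_w/(a-\lambda)$.
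\end{remark}

\section{Specializing to an Arbitrary Weight}\label{sec:spec}

Define operators $\xi=(\xi_1,\dots,\xi_n)$ on $\bH_w$ by
\[
\xi=(H_1,\dots,H_n)+\rho-\bd\qquad\text{on quasimaps of degree }\bd .
\]
They are multiplications by cohomology classes, and they commute with $U$. By \eqref{eq:GT}, the restriction of $\xi$ to $\Pi_u\times(\tQM{}^\beta_{u,w})^\sA$ is $a^u-\beta$.

\subsection{Multiplicities}

\begin{theorem}\label{thm:whole}
For every $\lambda\in\CC^n$ and $w\in W$, the module $\bH_w/(a-\lambda)$ is a direct sum of modules $T_\lambda(y)$. More precisely, for $\kappa\in\CC^n$ the generalized $\kappa$-eigenspace of $\xi$ is isomorphic to the finite sum
\[
\bigoplus_{y\in W}T_\lambda(y)^{\oplus m_y(\kappa)},
\]
where the multiplicities are the unique solution of
\begin{equation}\label{eq:mult}
\sum_yp_{u,y}\,m_y(\kappa)=b_{u^{-1}w}(\lambda^u-\kappa),\qquad u\in W.
\end{equation}
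The decomposition lifts to $\bH_w\otimes_RR_\lambda$, with $\hPhi(IC_y)$ in place of $T_\lambda(y)$.
\end{theorem}

\begin{proof}
For a connected component $Z'$ of $Z$, put $\CK_{Z'}=R\pi_*\CC_{Z'}$. The stack $Z'$ is smooth and proper, and $\pi$ is $B$-equivariant by Proposition \ref{prop:product}. The decomposition theorem \cite{BBD} holds for proper morphisms with finite diagonal between complex Artin stacks with affine stabilizers \cite{Su}. Apply it to $[Z'/B]\to[X_\lambda/B]$. The simple $B$-equivariant perverse sheaves on $X_\lambda$ are the $IC_y$, so $\CK_{Z'}$ is equivariantly a direct sum of shifts of the $IC_y$.

Lemma \ref{lem:loc}, Proposition \ref{prop:product} and proper base change give
\begin{equation}\label{eq:main}
\bH_w\otimes_RR_\lambda\simeq\HH(Y\times_{X_\lambda}Z)=\bigoplus_{Z'}\hPhi(\CK_{Z'}).
\end{equation}
We check that this is $U$-linear. Under \eqref{eq:main}, the embedding \eqref{eq:embed} is restriction to the spaces $\Pi_u\times\pi^{-1}(x_u)$. By \eqref{eq:Tfixed},
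\[
\pi^{-1}(x_u)^\sA=\{\sigma(x_u)\}\times\tQM{}_{u,w}^\sA .
\]
Restricting further to this locus affects only the second tensor factor in \eqref{eq:embed}, and is an isomorphism over $Q$. The composite is the map in \ref{factC}. So the two actions of $U$ agree.

Let $\kappa(Z')\in\CC^n$ be the degree zero part of $\xi|_{Z'}$ in $H^*_\sA(Z')$. Every $\sA$-fixed point of $Z'$ over $x_u$ with bubble degree $\beta$ satisfies $\lambda^u-\beta=\kappa(Z')$. Since $a^u=\lambda^u+t^u$, restriction to fixed points shows that
\begin{equation}\label{eq:xi}
\xi=\kappa(Z')+\eta\qquad\text{on }\hPhi(\CK_{Z'}).
\end{equation}
The $\eta_i$ are nilpotent modulo $(t)$. Thus the generalized $\kappa$-eigenspace is the sum of the $\Phi(\CK_{Z'})$ with $\kappa(Z')=\kappa$. There are finitely many such $Z'$, since each contains a component of $(\tQM{}_{u,w}^{\lambda^u-\kappa})^\sA$ for some $u$.

Let $m_y(\kappa)$ be the number of shifts of $IC_y$ in the sum of these $\CK_{Z'}$. The equivariant cohomology of the stalk of this sum at $x_u$ has rank $\sum_yp_{u,y}m_y(\kappa)$ over $R$. By localization on the fiber of $\pi$, this rank is also $\dim H^*((\tQM{}_{u,w}^{\lambda^u-\kappa})^\sA)$. Proposition \ref{prop:count} now gives \eqref{eq:mult}.
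\end{proof}

We can now locate the indecomposable module inside the summand studied in \cite{Sh}.

\begin{corollary}
Let $\lambda$ be regular, and let $\CM_0$ be the union of the components of $\CM$ that meet $QM_{ns,w}$. Then $res:\CM_0\to\overline Y_w$ is proper and birational. The module $H_{\lambda,w}=H^*(\CM_0)$ contains $IH^*(\overline Y_w)$ as a summand exactly once. Its other indecomposable summands are of the form $IH^*(\overline Y_y)$ with $\overline X_y\subsetneq\overline X_w$.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:cell}, $\pi$ identifies the open locus without bubbles in $Z$ with $X_w$. Let $Z_0$ be the component containing this locus. Then $Z_0\to\overline X_w$ is proper and birational. The locus $X_w\subset Z_0$ is dense and $B$-stable, and the map $m$ in Lemma \ref{lem:trans} is smooth. So $QM_{ns,w}^\sS=Y\times_{X_\lambda}X_w$ is dense in $Y\times_{X_\lambda}Z_0$. Hence $\CM_0=Y\times_{X_\lambda}Z_0$ and $H_{\lambda,w}=\Phi(\CK_{Z_0})$. The complex $\CK_{Z_0}$ is supported on $\overline X_w$ and has generic rank one there.
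\end{proof}

\begin{remark}
For $n=2$, write $\zeta=\zeta^{\alpha_1}$ and $s=s_{\alpha_1}$. The series \eqref{eq:series} is $1+\frac{\zeta}{1-3\zeta}(1+s)$. At a singular weight $\lambda_1=\lambda_2$, with $w=1$, the theorem gives
\[
\bH_w/(a-\lambda)\simeq\Delta(\lambda)\oplus\bigoplus_{k\ge1}T_\lambda(s)^{\oplus3^{k-1}}.
\]
Here $T_\lambda(s)$ is a non-split self-extension of $\Delta(\lambda)$, and the $k$-th term starts in quasimap degree $k$.
\end{remark}

\subsection{The category $\CO$}
On the Laumon space $\xi=a^w$, so specializing $\xi$ is the same as specializing $a$. On $QM_{rel,w}$ the two operations differ, and the first makes the Cartan subalgebra act semisimply.

Let $\widetilde X_\lambda\to X_\lambda$ be the $(\CC^*)^n$-torsor of bases of the lines $x^i/x^{i-1}$. Let $\widetilde Y_y$ be its pullback to $\overline Y_y$.

\begin{theorem}\label{thm:O}
\begin{enumerate}[label=(\arabic*)]
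\item For every $\nu\in\CC^n$, the module $\bH_w/(\xi-\nu)$ is a direct sum of tilting modules of $\CO$. Its Verma subquotients are the $\Delta(\nu+\beta)$, and the multiplicity of $\Delta(\nu+\beta)$ is the coefficient of $\zeta^\beta$ in
\[
\Big(1-2\sum_{\alpha>0}\frac{\zeta^\alpha}{1-\zeta^\alpha}\Big)^{-1}.
\]
\item Let $\lambda\in\CC^n$, and suppose that $\overline X_y$ is stable under $L$. Then $IH^*_L(\widetilde Y_y)$ is the indecomposable tilting module of $\CO$ with lowest weight $\lambda^y-\rho$. Every indecomposable tilting module of $\CO$ is of this form.
\end{enumerate}
\end{theorem}

\begin{proof}
On the subquotients in Proposition \ref{prop:filt}, $\eta$ acts by the regular sequence $t^u$. So $\eta$ is a regular sequence on $\hPhi(IC_y)$, and both filtrations descend to $\hPhi(IC_y)/(\eta)$. Their subquotients are $\nabla(\lambda^u)^{\oplus p_{u,y}}$ and $\Delta(\lambda^u)^{\oplus p_{u,y}}$. The $H_i$ act semisimply on this quotient by Proposition \ref{prop:action}(1). Hence $\hPhi(IC_y)/(\eta)$ is a tilting module of $\CO$ with lowest weight $\lambda^y-\rho$.

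(1) By \eqref{eq:main} and \eqref{eq:xi}, the localization of the $R$-module $\bH_w/(\xi-\nu)$ at any $\lambda$ is
\[
\bigoplus_{\kappa(Z')=\nu}\hPhi(\CK_{Z'})/(\eta).
\]
This is a tilting module of $\CO$. By \eqref{eq:mult}, each $u\in W$ contributes $b_{u^{-1}w}(\lambda^u-\nu)$ copies of $\Delta(\lambda^u)$ to its Verma filtration.

The degree $\bd$ part of $\bH_w/(\xi-\nu)$ is the weight space of weight $\nu+\bd-\rho$, and it is finitely generated over $R$. By the previous paragraph, it is supported at the finitely many $\lambda$ such that $\lambda^u=\nu+\beta$ for some $u$ and some $0\le\beta\le\bd$. Therefore $\bH_w/(\xi-\nu)$ is the direct sum of its localizations.

For given $u$ and $\beta$ there is exactly one $\lambda$ with $\lambda^u=\nu+\beta$. So $\Delta(\nu+\beta)$ occurs $\sum_ub_{u^{-1}w}(\beta)$ times. The generating function is obtained by sending every element of $W$ to $1$ in \eqref{eq:series}.

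(2) The Weyl group $W_L$ of $L$ is the stabilizer of $\lambda$ in $W$. Put $M=IH^*_L(\overline Y_y)$, a module over $R'=H^*_L(pt)=R^{W_L}$. Then
\[
M=IH^*_\sA(\overline Y_y)^{W_L},\qquad IH^*_\sA(\overline Y_y)=M\otimes_{R'}R,
\]
and $R$ is free of rank $|W_L|$ over $R'$.

An element $v\in W_L$ maps $\Pi_u$ to $\Pi_{vu}$ without changing $(d_{ij})$, and sends $a_j$ to $a_{v(j)}$. So it commutes with \eqref{eq:GT} and with $\eta$. The localization $\widehat M=\hPhi(IC_y)^{W_L}$ of $M$ is therefore a $U[\eta]$-module, and $\hPhi(IC_y)\simeq\widehat M^{\oplus|W_L|}$ as $U[\eta]$-modules. Direct summands of tilting modules of $\CO$ are tilting \cite[\S11.1]{Hu}. Hence $T=\widehat M/(\eta)$ is tilting, with lowest weight $\lambda^y-\rho$.

The part of $M$ coming from each $Y^\gamma$ is a finitely generated graded $R'$-module, and $\eta$ is homogeneous. Thus regularity of $\eta$ on $\widehat M$ implies regularity on $M$. Likewise each such part of $M/(\eta)$ is finite-dimensional, because its localization at $t=0$ is, and so $M/(\eta)=T$. The Gysin sequences of the $n$ line bundles now give $IH^*_L(\widetilde Y_y)=T$.

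It remains to prove that $T$ is indecomposable. Let $B'$ be the stabilizer of $x_y$ in $G_\lambda$, and put $P^-=LN$. The relevant component of $\widetilde X_\lambda$ is $G_\lambda/[B',B']$. The preimage of $\overline X_y$ in $G_\lambda$ is $\overline{BB'}$, which is stable under $P^-$. Since $N$ and $[B',B']$ are unipotent,
\[
\VV T=IH^*_L(\overline{BB'})=IH^*(\Sigma),\qquad \Sigma=P^-\backslash\overline{BB'} .
\]
Here $\Sigma$ is a Schubert variety in $\mathcal B=P^-\backslash G_\lambda$, and $R'$ acts through its surjection onto $H^*(\mathcal B)$.

By \ref{factB}, the center of $U$ acts through the subring $R^W\subset R'$ of symmetric polynomials in $a$. The map $\CC^n/W_L\to\CC^n/W$ is \'etale at $\lambda$, so $R^W$ also surjects onto $H^*(\mathcal B)$. Lemma \ref{lem:faithful} and \eqref{eq:SG} therefore give an embedding of algebras
\[
\End_U(T)\hookrightarrow\End_{H^*(\mathcal B)}(IH^*(\Sigma))=\Ext^\bullet(IC(\Sigma),IC(\Sigma)).
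\]
The last algebra is local, so $T$ is indecomposable.

Finally, the indecomposable tilting modules of $\CO$ are classified by their lowest weights \cite[\S11.2]{Hu}. To obtain the lowest weight $\lambda-\rho$, take $y\in W_L$ such that $X_y$ is dense in the $P^-$-orbit of the standard flag.
\end{proof}

\end{document}
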